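\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Norms}{\mathcal{N}}
\DeclareMathOperator{\aco}{aco}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[A polynomial Bishop--Phelps theorem after renorming]{A polynomial Bishop--Phelps theorem for small renormings of separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every separable Banach space, real or complex, has equivalent norms arbitrarily close to the given one for which norm attaining polynomials are dense, in every degree, with values in every Banach space and in every Banach polynomial ideal. The same norms work for the ball algebra. For multilinear ideals, we show that the Bishop--Phelps theorem holds for a residual set of norms on every weakly compactly generated space. In the opposite direction, a Banach space has the Radon--Nikod\'ym property if and only if, for every equivalent norm, its norm attaining endomorphisms are dense.
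\end{abstract}

\maketitle

\section*{Introduction}

Norm attaining functionals are dense in the dual of every Banach space \cite{BP}. This theorem of Bishop and Phelps does not extend to operators \cite{Lind}, to bilinear forms \cite{AAP} or to scalar polynomials \cite{JP}. For operators there are two classical remedies. The first one, due to Lindenstrauss \cite{Lind}, is to let the norm be attained in the bidual. The second one is to keep the space and change its norm. Schachermayer \cite{Sch} introduced property $\alpha$, which forces the density of norm attaining operators into every range, and showed that every weakly compactly generated (WCG) space can be $(3+\eps)$-renormed to have it. Godun and Troyanski \cite{GT} later obtained such renormings for a larger class of spaces.

The first remedy is now available for nonlinear mappings. Acosta, Garc\'ia and Maestre \cite{AGM} proved the multilinear Lindenstrauss theorem, Carando, Lassalle and Mazzitelli \cite{CLM} obtained it in stable multilinear ideals, and Falc\'o \cite{Fal} recently proved the polynomial version for all Banach spaces. The second remedy was extended to multilinear forms by Aron, Finet and Werner \cite{AFW}, by means of property $\alpha$. That argument rests on convexity: the norm of a multilinear mapping can be computed on any set whose closed absolutely convex hull is the unit ball. This is false for polynomials. Polynomial and holomorphic Bishop--Phelps theorems do hold on spaces with the Radon--Nikod\'ym property (RNP) \cite{CK,AAGM}, but to our knowledge no renorming theorem was available for general separable spaces.

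Our main result, Theorem~\ref{main}, provides one. Every separable Banach space has an arbitrarily small renorming for which norm attaining polynomials are residual. A single norm serves for all degrees, all range spaces and all Banach polynomial ideals, as well as for multilinear mappings and for the ball algebra. The maximum is attained in the space itself, so no extension to the bidual is needed. In particular, on separable spaces the failure of the polynomial Bishop--Phelps theorem is never an isomorphic phenomenon.

As in \cite{Sch}, the new ball is obtained by attaching a sequence of compact pieces to a smaller copy of the old one. Our pieces are chosen so that each polynomial is almost constant along some direction in all but finitely many of them. A maximizing sequence can then be moved along these directions at no cost. We combine this with the Baire category argument behind Fort's theorem \cite{Fort}, and conclude that the maximizing sequences of a generic polynomial are relatively compact.

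For multilinear mappings we can say how large the set of good norms is. Theorem~\ref{generic} states that on a WCG space a \emph{residual} set of equivalent norms satisfies the Bishop--Phelps theorem in every Banach multilinear ideal. (Residuality of norm attaining operators for a fixed norm is studied in \cite{JMR}.) The proof goes through $(1+\eps)$-renormings with property $\alpha$.

Finally, we look at the bad norms. By results of Bourgain \cite{Bou} and Huff \cite{Huff}, a space without the RNP has two renormings $X_1$ and $X_2$ such that the norm attaining operators from $X_1$ to $X_2$ are not dense. It has been asked, for instance in lectures of M.~Mart\'in, whether one can take $X_1=X_2$. Theorem~\ref{bad} shows that this is always possible, with a norm as close as we wish to the given one. It also gives a converse to the theorem of \cite{AFW} on scalar forms and the RNP, for a class of spaces that includes all those with a complemented copy of $\ell_1$.

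\section{A Bishop--Phelps theorem for polynomials and holomorphic mappings}\label{sec:pol}

Banach spaces are taken over $\K=\mathbb R$ or $\mathbb C$, and range spaces are nonzero. We write $X'$ for the dual of $X$, $B_X$ and $S_X$ for the closed unit ball and the unit sphere of the original norm $\|\cdot\|$, and $B_p$ for the closed unit ball of an equivalent norm $p$. The absolutely convex hull of a set $A$ is $\aco(A)$. For a scalar function $g$ and a vector $y$, the mapping $x\mapsto g(x)y$ is denoted by $g\otimes y$. All polynomials are continuous.

Let $K=B_p$ and let $Y$ be a Banach space. We denote by $\A(K;Y)$ the closure of the $Y$-valued polynomials in the norm $\|f\|_K=\sup_{x\in K}\|f(x)\|$. Its elements are uniformly continuous on $K$. In the complex case this is the ball algebra $\A_u(K;Y)$ of uniformly continuous mappings which are holomorphic in the interior of $K$. A sequence $(x_k)\subset K$ is \emph{maximizing} for $f$ if $\|f(x_k)\|\to\|f\|_K$.

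\begin{definition}\label{admissible}
A Banach space $\F$, continuously included in $\A(K;Y)$, is \textbf{admissible} if one of the following holds for some constant $c$.
\begin{enumerate}[\upshape (a)]
\item For all $\psi\in X'$, $t\in\K$ and $y\in Y$, the mapping $(\psi+t)\otimes y$ belongs to $\F$ and has norm at most $c(\|\psi\|+|t|)\|y\|$.
\item For some $N\ge1$, the elements of $\F$ are $N$-homogeneous polynomials, and for all $\varphi,\psi\in X'$ and $y\in Y$ the polynomial $\varphi^{N-1}\psi\otimes y$ belongs to $\F$ and has norm at most $c\|\varphi\|^{N-1}\|\psi\|\|y\|$.
\end{enumerate}
\end{definition}

Condition (a) holds for $\A(K;Y)$ and for the polynomials of degree at most $N$, $N\geq1$. Condition (b) holds for the space $\mathcal P(^NX;Y)$ of all $N$-homogeneous polynomials and for the components of any Banach ideal of $N$-homogeneous polynomials, endowed with the ideal norm.

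\begin{theorem}\label{main}
Let $X$ be a separable Banach space and $0<a<1$. There is an equivalent norm on $X$ whose unit ball $K$ satisfies $aB_X\subset K\subset B_X$ and has the following property. For every Banach space $Y$ and every admissible space $\F\subset\A(K;Y)$, there is a residual set of mappings $f\in\F$ all of whose maximizing sequences have norm convergent subsequences. In particular, the mappings which attain their supremum norm on $K$ are residual in $\F$.
\end{theorem}

We need two lemmas. The first one disposes of real reflexive spaces, where no renorming is necessary. It is the argument of \cite{CK,AAGM}, which we include in order to cover all admissible spaces. It uses Stegall's variational principle \cite{Ste}: if $K$ is the unit ball of a real space with the RNP and $F$ is a bounded continuous real function on $K$, then there are functionals $\psi$ of arbitrarily small norm such that $F+\psi$ has a maximum point to which all its maximizing sequences converge.

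\begin{lemma}\label{reflexive}
If $X$ is a real reflexive space, the conclusion of Theorem~\ref{main} holds with $K=B_X$.
\end{lemma}

\begin{proof}
The mappings in question are those $f$ such that, for each $l\in\N$, some set $\{x\in K:\|f(x)\|>\|f\|_K-\delta\}$, $\delta>0$, is covered by finitely many balls of radius $1/l$. For fixed $l$ this is an open condition, so it suffices to prove density. Take $f\neq0$ and apply Stegall's principle to $F(x)=\|f(x)\|$. We obtain a small $\psi$ and a maximum point $x_0$ of $F+\psi$. Choose $y\in S_Y$ with $f(x_0)=F(x_0)y$.

In case (a), put $\tilde f=f+(\psi+\|\psi\|)\otimes y$. Then $\|\tilde f(x)\|\le F(x)+\psi(x)+\|\psi\|$ on $K$, with equality at $x_0$. Hence the maximizing sequences of $\tilde f$ converge to $x_0$.

In case (b), $F$ is even and homogeneous, so $\psi(x_0)\ge0$ and $\|x_0\|=1$. Take $\varphi\in S_{X'}$ with $\varphi(x_0)=1$ and put $\tilde f=f+\varphi^{N-1}\psi\otimes y$. Then $\|\tilde f(x)\|\le F(x)+|\psi(x)|$ on $K$, with equality at $x_0$. Hence the maximizing sequences of $\tilde f$ converge to $x_0$ up to signs.
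\end{proof}

In all the remaining infinite dimensional spaces we can find directions along which a polynomial hardly varies. What matters is that the subspace below does not depend on the polynomial.

\begin{lemma}\label{flat}
Let $Z$ be an infinite dimensional Banach space which is either complex or nonreflexive, and let $n\in\N$. There is a finite dimensional subspace $E\subset Z$ such that for every scalar polynomial $q$ on $E$ of degree at most $n$ there exists $e\in S_E$ with
\[
|q(te)-q(0)|\le\frac1n\,\sup_{B_E}|q|\qquad\text{for all }0\le t\le2.
\]
\end{lemma}

\begin{proof}
In the complex case any subspace of dimension $n+1$ works, because $n$ homogeneous polynomials of positive degree on $\mathbb C^{n+1}$ have a common nonzero root.

Suppose that $Z$ is real and that the statement fails. Then each nonzero finite dimensional subspace $E$ carries a polynomial $q_E=\sum_{j=0}^nq_{E,j}$, with $q_{E,j}$ $j$-homogeneous and $\sup_{B_E}|q_E|=1$, such that $\sum_{j=1}^n2^j|q_{E,j}(e)|>1/n$ for all $e\in S_E$. The norms of the $q_{E,j}$ and of their symmetric multilinear forms are bounded by a constant depending only on $n$. Take pointwise limits along an ultrafilter refining the order filter on the set of finite dimensional subspaces. We get continuous $j$-homogeneous polynomials $q_j$ on $Z$ with $\sum_{j=1}^n2^j|q_j(e)|\ge1/n$ on $S_Z$.

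Thus $Q=\sum_{j=1}^nq_j^2$ satisfies $Q(0)=0$ and $Q\ge\delta$ on $S_Z$ for some $\delta>0$. Let $\chi$ be a smooth real function with $\chi(0)=1$ which vanishes on $[\delta/2,\infty)$. The function equal to $\chi\circ Q$ on $B_Z$ and to $0$ elsewhere is a bump function with Lipschitz derivative. A space with such a bump function is superreflexive \cite[Section~V.3]{DGZ}, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The finite dimensional case is trivial. By Lemma~\ref{reflexive} we may assume that $X$ is infinite dimensional and either complex or nonreflexive. Then Lemma~\ref{flat} applies to every closed subspace of finite codimension.

\smallskip\noindent\emph{Step 1: the norm.}
Take $(\psi_m)\subset S_{X'}$ with $\|x\|=\sup_m|\psi_m(x)|$ for all $x$, and a sequence $(d_n)\subset aB_X$ all of whose tails are dense in $aB_X$. Let $E_n$ be the subspace given by Lemma~\ref{flat} for $n$ and $Z=\bigcap_{m\le n}\ker\psi_m$. Define
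\[
L_n=\aco\big(B_X\cap(d_n+E_n)\big),\qquad K=\overline{\aco}\Big(\bigcup_nL_n\Big).
\]
Each $L_n$ is a finite dimensional compact set containing $d_n$, so $aB_X\subset K\subset B_X$. Moreover,
\begin{equation}\label{far}
|\psi_m|\le a\quad\text{on }L_n\qquad\text{whenever }n\ge m.
\end{equation}
From now on we fix an admissible space $\F\subset\A(K;Y)$.

\smallskip\noindent\emph{Step 2: limits of maximizing sequences.}
Let $|\cdot|_n$ be the norm on the span of $L_n$ whose unit ball is $L_n$. Consider
\[
\Omega=\Big\{\omega=(\omega_n)\in\prod_nL_n:\ |\omega|:=\sum_n|\omega_n|_n\le1\Big\},
\]
which is compact and metrizable in the product topology. For $\omega\in\Omega$ put
\[
s(\omega)=\sum_n\omega_n\qquad\text{and}\qquad\mu(\omega)=1-|\omega|.
\]
Then $s(\omega)\in|\omega|K$, the set $s(\Omega)$ is dense in $K$, and $\mu$ is upper semicontinuous.

Let $\Gamma=\Omega\times\{t\in\K:|t|\le1\}^{\N}$, also a compact metrizable space. For $f\in\F$, let $M(f)$ be the set of those $(\omega,\xi)\in\Gamma$ for which there is a sequence $(\omega^k)\subset\Omega$ such that
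\begin{equation}\label{limit}
\omega^k\to\omega,\qquad \psi_m(s(\omega^k))\to\xi_m\ \text{ for all }m,\qquad \|f(s(\omega^k))\|\to\|f\|_K.
\end{equation}
For every $n$ we have $\|s(\omega^k)-\sum_{i\le n}\omega^k_i\|\le1-\sum_{i\le n}|\omega^k_i|_i$. Letting $k\to\infty$ and then $n\to\infty$, we see that $s(\omega^k)\to s(\omega)$ in norm if $\mu(\omega)=0$. If we apply $\psi_m$ and use \eqref{far}, the same computation gives
\begin{equation}\label{tail}
|\xi_m-\psi_m(s(\omega))|\le a\,\mu(\omega)\qquad\text{for all }m\text{ and all }(\omega,\xi)\in M(f).
\end{equation}

Given any maximizing sequence for $f$, we may approximate it by points of $s(\Omega)$ and pass to a subsequence satisfying \eqref{limit}. So it is enough to find a residual set $G\subset\F$ such that
\begin{equation}\label{goal}
\mu(\omega)=0\qquad\text{for all }f\in G\text{ and all }(\omega,\xi)\in M(f).
\end{equation}

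\smallskip\noindent\emph{Step 3: the residual set.}
For a closed set $C\subset\Gamma$, the set $\F_C=\{f\in\F:M(f)\cap C\ne\emptyset\}$ is closed. Indeed, if $f_j\to f$ and $\sigma_j\in M(f_j)\cap C$, a subsequence of $(\sigma_j)$ converges to some $\sigma\in C$, and a diagonal choice shows that $\sigma\in M(f)$. In particular, the boundary of $\F_C$ is nowhere dense.

Let $G$ be the complement of the union of these boundaries for the countably many sets $C=\overline V\cap\{(\omega,\xi):\mu(\omega)\ge r\}$, where $V$ belongs to a fixed countable base of $\Gamma$ and $r$ is rational. Then $G$ is residual and its elements have the following property.
\begin{enumerate}[\upshape (P)]
\item[(P)] Let $f\in G$, $(\omega,\xi)\in M(f)$, $\delta>0$, and let $W$ be a neighbourhood of $(\omega,\xi)$. For every $\tilde f$ close enough to $f$ in $\F$ there is $(\tilde\omega,\tilde\xi)\in M(\tilde f)\cap W$ with $\mu(\tilde\omega)\ge\mu(\omega)-\delta$.
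\end{enumerate}

In case (b) we also remove from $G$ the closed set $\F_C$ corresponding to $C=\Omega\times\{0\}$. Let us check that it is nowhere dense. Given $f\ne0$ and $\eps>0$, take $x\in K$ such that
\[
\|f(x)\|>\max\{2^{-N}\|f\|_K,\ \|f\|_K-\eps(a/4)^N\}.
\]
By homogeneity $\|x\|\ge a/2$, so $|\psi_m(x)|\ge a/4$ for some $m$. For a suitable $y\in S_Y$, the polynomial $\tilde f=f+\eps\psi_m^N\otimes y$ satisfies $\|\tilde f\|_K\geq\|f(x)\|+\eps|\psi_m(x)|^N>\|f\|_K$. On the other hand, $\|\tilde f\|_K\le\|f\|_K+\eps|\xi_m|^N$ for every $(\omega,\xi)\in M(\tilde f)$. Thus $\tilde f\notin\F_C$, while $\tilde f$ is at distance at most $c\eps$ from $f$.

\smallskip
To prove \eqref{goal}, suppose that $f\in G$, $(\omega,\xi)\in M(f)$ and $\mu:=\mu(\omega)>0$. Put $h=s(\omega)$. Since $h\in(1-\mu)K$, we have $h+\mu K\subset K$.

\smallskip\noindent\emph{Step 4: moving a maximizing sequence away from $h$.}
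We claim that there are $b>a$ and a maximizing sequence $(x_k)\subset K$ for $f$ such that
\begin{equation}\label{escape}
\|x_k-h\|\ge b\mu\ \text{ for all }k,\qquad\psi_m(x_k)\to\xi_m\ \text{ for all }m.
\end{equation}
Take $(\omega^k)$ as in \eqref{limit} and put $z_k=(s(\omega^k)-h)/\mu$. If $\limsup_k\|z_k\|>a$, a subsequence of $(s(\omega^k))$ has the required properties.

Otherwise, $\dist(z_k,aB_X)\to0$. Choose polynomials $P_k$ with $\|f-P_k\|_K\le1/k$, and then integers $n_k\ge k$ such that
\[
n_k\ge\deg P_k,\qquad n_k\ge k\sup_{2B_X}\|P_k\|,\qquad\|d_{n_k}-z_k\|\to0.
\]
The points $u_k=h+\mu d_{n_k}\in K$ satisfy $\|u_k-s(\omega^k)\|\to0$. Hence they form a maximizing sequence, and $\psi_m(u_k)\to\xi_m$.

Take $y_k'\in S_{Y'}$ with $y_k'(f(u_k))=\|f(u_k)\|$. The defining property of $E_{n_k}$, applied to $q(e)=y_k'(P_k(u_k+\mu e))$, gives a unit vector $e_k\in E_{n_k}$ with $|q(te_k)-q(0)|\le1/k$ for $0\le t\le2$. Since $\|d_{n_k}\|<1<\|d_{n_k}+2e_k\|$, there is $t_k\in[0,2]$ with $\|d_{n_k}+t_ke_k\|=1$. Then $d_{n_k}+t_ke_k\in L_{n_k}$, and so
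\[
x_k=h+\mu(d_{n_k}+t_ke_k)\in K.
\]
We have $\|f(x_k)\|\ge\|f(u_k)\|-3/k$ and $\|x_k-h\|=\mu$. Also, $\psi_m(x_k)=\psi_m(u_k)$ for $k\ge m$. This proves the claim, with $b=1$.

\smallskip\noindent\emph{Step 5: the contradiction.}
In case (a), put $m=1$ and $g_j=\psi_j-\psi_j(h)$ for $j\in\N$. In case (b), fix $m$ with $\xi_m\ne0$, which is possible by Step 3, and put
\[
g_j=\Big(\frac{\psi_m}{\xi_m}\Big)^{N-1}\Big(\psi_j-\psi_j(h)\frac{\psi_m}{\xi_m}\Big).
\]
In both cases there is a constant $C_0>0$, independent of $j$, such that
\begin{equation}\label{gj}
\|g_j\otimes y\|_\F\le C_0,\qquad|g_j(x)-\psi_j(x-h)|\le C_0|\psi_m(x)-\xi_m|
\end{equation}
for all $y\in S_Y$ and $x\in K$. Fix $\delta>0$ with $(C_0+10)\delta<(b-a)\mu$, and fix $n$ with $\sum_{i>n}|\omega_i|_i<\delta$. By (P), there is $\eps>0$ such that, whenever $\|\tilde f-f\|_\F\le C_0\eps$, some $(\tilde\omega,\tilde\xi)\in M(\tilde f)$ satisfies
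\begin{equation}\label{near}
\sum_{i\le n}|\tilde\omega_i-\omega_i|_i<\delta,\qquad|\tilde\xi_m-\xi_m|<\delta,\qquad|\tilde\omega|\le|\omega|+\delta.
\end{equation}
These conditions give $\sum_{i\le n}|\tilde\omega_i|_i\geq|\omega|-2\delta$. Consequently,
\[
\mu(\tilde\omega)\le\mu+2\delta,\qquad\sum_{i>n}|\tilde\omega_i|_i\le3\delta,\qquad\|s(\tilde\omega)-h\|\le5\delta.
\]
Together with \eqref{tail} for $\tilde f$, this yields a bound which is uniform in $j$:
\begin{equation}\label{uniform}
|\tilde\xi_j-\psi_j(h)|\le a\mu+7\delta\qquad\text{for all }j\in\N.
\end{equation}

Now we choose the perturbation. Take $k$ so large that $\|f(x_k)\|>\|f\|_K-\eps\delta$ and $C_0|\psi_m(x_k)-\xi_m|<\delta$. By \eqref{escape}, there is $j$ with $|\psi_j(x_k-h)|>b\mu-\delta$. Let $\tilde f=f+\eps g_j\otimes y$, where $y\in S_Y$ is chosen so that $\|\tilde f(x_k)\|=\|f(x_k)\|+\eps|g_j(x_k)|$. By \eqref{gj},
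\[
\|\tilde f\|_K\ge\|f\|_K+\eps(b\mu-3\delta).
\]
On the other hand, $\|\tilde f-f\|_\F\le C_0\eps$, so there is $(\tilde\omega,\tilde\xi)\in M(\tilde f)$ as in \eqref{near}. Evaluate the inequality $\|\tilde f(x)\|\le\|f\|_K+\eps|g_j(x)|$ along a maximizing sequence for $\tilde f$ which defines this point. By \eqref{gj}, \eqref{near} and \eqref{uniform}, we obtain
\[
\|\tilde f\|_K\le\|f\|_K+\eps\big(a\mu+7\delta+C_0\delta\big).
\]
The last two inequalities contradict the choice of $\delta$. This proves \eqref{goal} and the theorem.
\end{proof}

\begin{corollary}\label{all}
Let $X$ be a separable Banach space and $\eps>0$. There is a norm $p$ with $\|\cdot\|\le p\le(1+\eps)\|\cdot\|$ such that, when $X$ is endowed with $p$, norm attaining mappings are dense in each of the following spaces, for all $N\in\N$ and all Banach spaces $Y$:
\begin{enumerate}[\upshape (i)]
\item $\mathcal P(^NX;Y)$, and $\mathcal Q(^NX;Y)$ with its ideal norm for every Banach ideal $\mathcal Q$ of $N$-homogeneous polynomials;
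\item the space of $Y$-valued polynomials of degree at most $N$;
\item the ball algebra $\A_u(B_p;Y)$, if the scalars are complex;
\item the space $\Lin(^NX;Y)$ of $N$-linear mappings.
\end{enumerate}
\end{corollary}

\begin{proof}
Only (iv) with $N\ge2$ needs an argument. Each of the $N$ variables gives an isometric identification of $\Lin(^NX;Y)$ with $\Lin(X;\Lin(^{N-1}X;Y))$, to which Theorem~\ref{main} applies. Let $\Phi$ belong to the $N$ resulting residual sets. In a sequence of $N$-tuples on which $\|\Phi(\cdot)\|$ tends to $\|\Phi\|$, each coordinate is a maximizing sequence for the corresponding operator. Hence some subsequence converges, and $\Phi$ attains its norm.
\end{proof}

The corollary applies, for example, to the preduals $d_*(w,1)$ of Lorentz sequence spaces. With their usual norms, these spaces provide the counterexamples of \cite{AAP,JP}.

\section{The Bishop--Phelps theorem in multilinear ideals for generic norms}

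The set $\Norms(X)$ of equivalent norms on $X$ is a complete metric space for the distance
\[
d(p,q)=\sup_{x\ne0}\big|\log\big(p(x)/q(x)\big)\big|.
\]
We consider Banach spaces satisfying the following condition.
\begin{enumerate}[\upshape (H)]
\item[(H)] $X$ is infinite dimensional, and every subset of $X'$ whose cardinality is smaller than the density character of $X$ has a nonzero annihilator in $X$.
\end{enumerate}
All infinite dimensional separable spaces satisfy (H). So do all infinite dimensional WCG spaces, since for them the weak-star density character of $X'$ equals the density character of $X$ \cite{AL}.

Banach multilinear ideals are understood as in \cite{CLM}. We only use that they are complete, that they are stable under composition with operators (with the usual norm estimate), and that the ideal norm dominates the supremum norm. No stability hypothesis like that of \cite{CLM} is required.

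\begin{theorem}\label{generic}
To each Banach space $X$ satisfying {\upshape(H)} there corresponds a dense $G_\delta$ set $\mathcal G(X)\subset\Norms(X)$ with the following property. If $X_1,\dots,X_N$ are endowed with norms in $\mathcal G(X_1),\dots,\mathcal G(X_N)$, then for every Banach space $Y$ and every Banach ideal $\U$ of $N$-linear mappings, the mappings which attain their supremum norm are residual in $(\U(X_1\times\dots\times X_N;Y),\|\cdot\|_\U)$.
\end{theorem}

Recall from \cite{Sch} that a norm $p_0$ has \emph{property $\alpha$} with constant $\rho<1$ if there are vectors $x_i$ and functionals $f_i$, all of norm one, such that $f_i(x_i)=1$, $|f_i(x_j)|\le\rho$ for $i\ne j$, and $B_{p_0}=\overline{\aco}\{x_i\}$. In this case,
\begin{equation}\label{alpha}
|f_i(x)|+(1-\rho)\dist_{p_0}(x,\K x_i)\le p_0(x)\qquad(x\in X),
\end{equation}
because the left-hand side is a continuous seminorm which is at most $1$ at every $x_j$. We need the following almost isometric form of Schachermayer's theorem.

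\begin{proposition}\label{alphadense}
If $X$ satisfies {\upshape(H)}, the norms with property $\alpha$ are dense in $\Norms(X)$.
\end{proposition}

\begin{proof}
Condition (H) does not depend on the norm, so it suffices to approximate $\|\cdot\|$. Let $\lambda$ be the density character of $X$, fix $0<\theta<1/4$, and let $(z_i)_{i<\lambda}$ be dense in $(1-3\theta)B_X$. We define $x_i^\pm\in S_X$ and $f_i^\pm\in X'$ by recursion on $i<\lambda$.

Let $Z_i$ be the annihilator of $\{f_j^\pm:j<i\}$, and choose $e\in Z_i$ of norm one. Let $V$ be the closed span of $z_i$, $e$ and the vectors $x_j^\pm$, $j<i$. It is finite dimensional if $\lambda$ is countable, and it has density character less than $\lambda$ otherwise. So there is a set $\Psi\subset B_{X'}$ of cardinality less than $\lambda$ with $\sup_{\psi\in\Psi}|\psi(v)|\ge\|v\|/2$ on $V$. By (H), some unit vector $u^+\in Z_i$ is annihilated by $\Psi$. For $v\in V$ we have
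\[
\|u^+-v\|\ge\max\{\|v\|/2,\,1-\|v\|\}\ge1/3.
\]
Hence there is $g^+\in X'$ with $\|g^+\|\le3$, $g^+(u^+)=1$ and $g^+|_V=0$. In the same way we find a unit vector $u^-\in Z_i\cap\ker g^+$ and a functional $g^-$ with $\|g^-\|\le3$ and $g^-(u^-)=1$ which vanishes on $V+\K u^+$.

Choose $t^\pm>0$ such that the vectors
\[
x_i^\pm=z_i+\theta u^\pm\pm t^\pm e
\]
have norm one, and take $\varphi^\pm\in S_{X'}$ with $\varphi^\pm(x_i^\pm)=1$. Put $\rho=(1+\theta^2)^{-1}$ and $f_i^\pm=\rho(\varphi^\pm+\theta g^\pm)$. Then $f_i^\pm(x_i^\pm)=1$. Since $g^\pm$ vanishes at $x_i^\mp$ and at all the earlier vectors, $|f_i^\pm|\le\rho$ at these points. A later vector $x$, constructed at a stage $l>i$, belongs to $z_l+Z_l$. Therefore
\[
|f_i^\pm(x)|=|f_i^\pm(z_l)|\le\rho(1+3\theta)(1-3\theta)\le\rho.
\]

Let $B=\overline{\aco}\{x_i^\pm:i<\lambda\}\subset B_X$. Some convex combination of $x_i^+$ and $x_i^-$ lies within distance $\theta$ of $z_i$. So $\sup_B|g|\ge(1-4\theta)\|g\|$ for all $g\in X'$, that is, $(1-4\theta)B_X\subset B$. The norm with unit ball $B$ has property $\alpha$.
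\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
For $k\in\N$, let $O_k$ be the set of norms $p$ for which there is a norm $p_0$ with property $\alpha$, with some constant $\rho$, such that
\[
d(p,p_0)<\tfrac12\log(1+\tau),\qquad\text{where }\tau=\frac{1-\rho}{12k^2}.
\]
This set is open, and it is dense by Proposition~\ref{alphadense}. We put $\mathcal G(X)=\bigcap_kO_k$.

Let the spaces $X_j$ be normed as in the statement. For $1\le j\le N$ and $l\in\N$, let $G_{j,l}$ be the set of those $\Phi\in\U$ for which there are $\delta>0$ and $x\in X_j$ with the following property: if $\mathbf y=(y_1,\dots,y_N)$ lies in the product of the unit balls and $\|\Phi(\mathbf y)\|>\|\Phi\|-\delta$, then $\dist(y_j,\K x)\le1/l$. These sets are open. If $\Phi$ belongs to all of them, its maximizing sequences are totally bounded, so $\Phi$ attains its norm. It remains to see that $G_{j,l}$ is dense. For this we use the rank one perturbation of \cite{Lind}.

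Take $\Phi\in\U$ with $\|\Phi\|=1$, and $k\ge l$. Let $p$ be the norm of $X_j$, and let $p_0,\rho,\tau$ witness that $p\in O_k$. After rescaling $p_0$, we have $p_0\le p\le(1+\tau)p_0$. For $x\in X_j$, let $q(x)$ be the norm of the mapping obtained by fixing the $j$th variable of $\Phi$ at $x$. This is a seminorm with $\sup_{B_p}q=1$. Since $B_p\subset B_{p_0}$, one of the vectors in the definition of property $\alpha$ satisfies $q(x_i)>1-\tau$. Note that $q(x_i)\le p(x_i)\le1+\tau$.

Let $\eps=1/k$, and let $\Psi$ be the composition of $\Phi$ with $I+\eps f_i\otimes x_i$ in the $j$th variable. Then $\Psi\in\U$ and $\|\Psi-\Phi\|_\U\le2\|\Phi\|_\U/k$. Also,
\[
\|\Psi\|\ge(1+\eps)\frac{q(x_i)}{p(x_i)}\ge(1+\eps)(1-2\tau)\ge1+\eps-4\tau.
\]
For $\mathbf y$ in the product of the unit balls, \eqref{alpha} gives
\[
\|\Psi(\mathbf y)\|\le1+\eps(1+\tau)|f_i(y_j)|\le1+\tau+\eps-\eps(1-\rho)\dist_{p_0}(y_j,\K x_i).
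\]
Thus $\|\Psi(\mathbf y)\|>\|\Psi\|-\tau$ implies
\[
\dist_{p_0}(y_j,\K x_i)<\frac{6\tau}{\eps(1-\rho)}=\frac1{2k},
\]
and hence $\dist_p(y_j,\K x_i)\le1/l$. So $\Psi\in G_{j,l}$. Since $k$ can be arbitrarily large, $G_{j,l}$ is dense.
\end{proof}

\section{Failure of the Bishop--Phelps theorem and the Radon--Nikod\'ym property}

We now show that, without the RNP, the norms for which the Bishop--Phelps theorem fails are dense as well. No separability is assumed in this section. In the next statement the new norm is used in every variable and, in (i), also in the range.

\begin{theorem}\label{bad}
Let $X$ be a Banach space without the RNP.
\begin{enumerate}[\upshape (i)]
\item There is a dense set of norms in $\Norms(X)$ for which some projection onto a hyperplane is not a limit of norm attaining operators from $X$ to $X$. For these norms, norm attaining mappings are not dense in $\Lin(^NX;X)$ for any $N\ge1$.
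\item Suppose that some operator $X\to X'$ is an isomorphism on a closed subspace without the RNP. Then there is a dense set of norms in $\Norms(X)$ for which norm attaining $N$-linear forms on $X$ are not dense for any $N\ge2$.
\end{enumerate}
\end{theorem}

We use that a space without the RNP contains a nonempty separable closed bounded convex set all of whose slices have diameter larger than a fixed positive number \cite[Chapter~V]{DU}. The seminorm $r$ below is a variant of those used by Bourgain \cite{Bou} and Huff \cite{Huff} to renorm the range. The additional point is that the geometry needed in the domain and the geometry needed in the range can be placed in different parts of one unit ball.

\begin{proof}
It suffices to approximate the given norm. Fix $0<\theta<1/4$. Choose unit vectors $u_1,u_2\in X$ and norm one functionals $\varphi_1,\varphi_2$ with $\varphi_i(u_j)=\delta_{ij}$. We treat both parts together, with the following notation.
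\begin{itemize}
\item In (i): $Y=X$, $R=I$, $v=u_2$ and $\psi=\varphi_2$.
\item In (ii): $Y=X'$, $R$ is the given operator, $v=\varphi_2$, and $\psi$ is the evaluation at $u_2$.
\end{itemize}
In both cases $\|v\|=\|\psi\|=\psi(v)=1$. Passing to a subspace of finite codimension, we find a closed subspace $E\subset\ker\varphi_1\cap\ker\varphi_2\cap\ker(\psi\circ R)$ without the RNP on which $R$ is an isomorphism. Replace $R$ by a positive multiple of $R(I-\varphi_1\otimes u_1)$, so that $Ru_1=0$ and $\|R\|\le1$. There are $\gamma\in(0,1)$ and a nonempty separable closed convex set $D\subset\theta B_E$ such that the image under $R$ of each slice of $D$ has diameter larger than $\gamma$. Put
\[
C=(1+\theta)u_1+D,\qquad W=\overline{\operatorname{span}}\,R(C)\subset\ker\psi.
\]

\smallskip\noindent\emph{The norm.}
Let $(w_n)_{n\geq1}$ be dense in $B_W$, put $v_n=v+w_n$, and define on $Y$
\[
r(y)^2=(1+\theta)^2|\psi(y)|^2+\theta^2\sum_{n\ge1}2^{-n}\|y-\psi(y)v_n\|^2.
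\]
Then $r\le(1+4\theta)\|\cdot\|$, $r(v)\ge1+\theta$, and $r=\theta\|\cdot\|$ on $\ker\psi$.

In (i), put $A=B_X$, let $p_1$ be the norm with unit ball $\overline{\aco}(A\cup C)$, and let $p=\max\{p_1,r\}$. Observe that $r\le\theta(1+2\theta)\le1$ on $C$ and that $p_1(v)\le1<r(v)$.

In (ii), $r$ is weak-star lower semicontinuous. Hence $r(y)=\sup_{x\in H}|y(x)|$, where $H=\{x\in X:|y(x)|\le r(y)\text{ for all }y\in X'\}\subset(1+4\theta)B_X$. On $H$ we have $|\varphi_1|\le r(\varphi_1)=\theta$. Put $A=B_X\cup H$ and let $p$ be the norm with unit ball $\overline{\aco}(A\cup C)$. Its dual norm is $y\mapsto\max\{\|y\|,\sup_C|y|,r(y)\}$. At $y=v$, the first two terms equal $1$ and $0$.

Denote by $|\cdot|$ the norm of $Y$ associated with $p$, that is, $p$ itself in (i) and its dual norm in (ii). In both cases $d(p,\|\cdot\|)\le\log(1+4\theta)$, and:
\begin{enumerate}[\upshape (1)]
\item $C\subset B_p\subset\overline{\aco}(A\cup C)\subset2B_X$, and $|\varphi_1|\le1$ on $A$;
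\item $r\le|\cdot|\le2\|\cdot\|$ on $Y$, and $r=|\cdot|$ on an open neighbourhood $U$ of $v$.
\end{enumerate}

\smallskip\noindent\emph{The operator.}
Fix $0<\eta<\theta/16$ such that $v+4\eta B_Y\subset U$, and let $\eps=\gamma/30$. Put $T=\varphi_1\otimes v+\eta R$. We claim that no operator $S=T+F$ with $\|F\|\le\eps\eta$ (for the original norms) attains its norm as an operator from $(X,p)$ to $(Y,|\cdot|)$.

Let $m$ be this norm, and suppose that $|Sx|=m$ for some $x\in B_p$. For $z\in2B_X$ we have $\|Sz-\varphi_1(z)v\|\le4\eta$. Since $|v|\ge1$,
\[
\sup_{z\in A}|Sz|\le|v|+8\eta<(1+\theta)|v|-8\eta\le\inf_{z\in C}|Sz|\le m.
\]
By (1), it follows that $x\in\overline{\aco}(C)$, and in particular $Rx\in W$. It also follows that $1\le|\varphi_1(x)|\le2$. Hence $Sx/\varphi_1(x)\in U$, and $r=|\cdot|$ in a neighbourhood of $y=Sx$.

Take a functional $y'$ on $Y$, of norm one for $|\cdot|$, with $y'(y)=m$. The concave function $\re y'-r$ has a local maximum equal to $0$ at $y$, so $\re y'\le r$ everywhere. As $x\in\overline{\aco}(C)$, there is a scalar $\zeta$ of modulus one with $\sup_{z\in C}\re\big(\zeta y'(Sz)\big)=m$.

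Let $(z_k)\subset C$ be any sequence along which this supremum is approached, and put $y_k=\zeta Sz_k$. Then $r(y_k)\le m=r(y)$ and $r(y+y_k)\ge\re y'(y+y_k)\to2m$. Therefore
\[
2r(y)^2+2r(y_k)^2-r(y+y_k)^2\to0.
\]
Now $r^2$ is a sum of squares of seminorms, and every seminorm $q$ satisfies
\[
2q(y)^2+2q(y_k)^2-q(y+y_k)^2\ge\big(q(y)-q(y_k)\big)^2.
\]
We conclude that
\begin{equation}\label{conv}
\|Sz_k-\psi(Sz_k)v_n\|\longrightarrow\|Sx-\psi(Sx)v_n\|\qquad\text{for every }n.
\end{equation}

If $z\in2B_X$ and $Rz\in W$, then
\begin{equation}\label{error}
Sz-\psi(Sz)v_n=\eta Rz-\varphi_1(z)w_n+\big(Fz-\psi(Fz)v_n\big),
\end{equation}
and the term in brackets has norm at most $6\eps\eta$. Since $\eta Rx/\varphi_1(x)\in B_W$, we can fix $n$ with $\|\eta Rx-\varphi_1(x)w_n\|\le\eps\eta$. Then the limit in \eqref{conv} is at most $7\eps\eta$. As the sequence $(z_k)$ was arbitrary, there is a slice of $C$ on which $\|Sz-\psi(Sz)v_n\|\le8\eps\eta$. By \eqref{error},
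\[
\|\eta Rz-(1+\theta)w_n\|\le14\eps\eta
\]
on this slice. Its image under $R$ thus has diameter at most $28\eps<\gamma$. This contradicts the choice of $D$ and proves the claim.

\smallskip\noindent\emph{Conclusion.}
In (i), $T$ is a positive multiple of $I-\varphi_1\otimes w$ for some $w$ with $\varphi_1(w)=1$, and this operator is a projection onto $\ker\varphi_1$. In (ii), $(x_1,x_2)\mapsto(Tx_1)(x_2)$ is not a limit of norm attaining bilinear forms, since the operator associated with such a form attains its norm.

To pass to more variables, take $\varphi\in X'$ of norm one for $p$, and consider
\[
\Phi(x_1,\dots,x_N)=\varphi(x_2)\cdots\varphi(x_N)\,Tx_1.
\]
Suppose that $\Phi_k\to\Phi$ and that $\Phi_k$ attains its norm at $(a_1^k,\dots,a_N^k)$. The operators $S_k=\Phi_k(\cdot,a_2^k,\dots,a_N^k)$ attain their norms, and $S_k-\lambda_kT\to0$, where $\lambda_k=\varphi(a_2^k)\cdots\varphi(a_N^k)$. Since $\|S_k\|=\|\Phi_k\|\to\|T\|$, we get $|\lambda_k|\to1$. Hence $S_k/\lambda_k\to T$, against the claim. In (ii), this argument shows that the $(N+1)$-linear form associated with $\Phi$ is not a limit of norm attaining forms.
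\end{proof}

If $X$ has the RNP, Bourgain's theorem \cite{Bou} provides, for every Banach space $Y$, a dense $G_\delta$ set of operators from $X$ to $Y$ whose maximizing sequences converge up to scalars of modulus one. As in the proof of Corollary~\ref{all}, norm attaining mappings are then dense in $\Lin(^NX;Y)$ (see also \cite{AFW,CK}). We arrive at the following characterization.

\begin{corollary}
For a Banach space $X$, the following are equivalent.
\begin{enumerate}[\upshape (i)]
\item $X$ has the RNP.
\item For every equivalent norm on $X$, the norm attaining operators from $X$ to $X$ are dense.
\item For some $N\ge1$ and every norm in some nonempty open subset of $\Norms(X)$, norm attaining mappings are dense in $\Lin(^NX;X)$.
\item For every equivalent norm on $X\oplus\ell_1$, the norm attaining bilinear forms on this space are dense.
\end{enumerate}
If $X$ contains a complemented copy of $\ell_1$, one can replace $X\oplus\ell_1$ by $X$ in {\upshape(iv)}.
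\end{corollary}

\begin{proof}
The RNP is an isomorphic property, and it passes from $X$ to $X\oplus\ell_1$. So (i) implies the other statements. Theorem~\ref{bad}(i) shows that each of (ii) and (iii) implies (i).

Suppose that a space $Z$ fails the RNP and contains a complemented copy of $\ell_1$. Then $Z'$ contains $\ell_\infty$. Take a separable subspace of $Z$ without the RNP, embed it in $\ell_\infty$, and extend the embedding to $Z$ by the injectivity of $\ell_\infty$. Theorem~\ref{bad}(ii) now applies to $Z$, which gives the remaining assertions.
\end{proof}

Together with Theorem~\ref{generic}, this yields a dichotomy for WCG spaces. Either the space has the RNP, and the multilinear Bishop--Phelps theorem holds for all equivalent norms and all ranges, or the norms for which it fails form a dense set of the first category.

\subsection*{Final remark}
Some natural questions are not settled here. Theorem~\ref{main} gives a dense set of norms, and we do not know whether the polynomial Bishop--Phelps theorem holds for a residual one. Its proof uses separability in an essential way, and it does not cover symmetric multilinear mappings, because a symmetric perturbation cannot act on one variable alone. Finally, we have not decided whether the additional hypothesis in Theorem~\ref{bad}(ii) can be removed.

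\end{document}
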